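\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\NN{\mathbb N}
\newcommand\RR{\mathbb R}
\newcommand\cL{\mathcal L}
\newcommand\rL{\mathrm L}
\newcommand\rC{\mathrm C}
\newcommand\spb{\operatorname{s}}
\newcommand\spr{\operatorname{spr}}
\newcommand\dom{\operatorname{dom}}
\newcommand\la{\lambda}
\newcommand\mo{_{-1}}
\newcommand\Emop{E_{-1,+}}
\newcommand\eul{\mathrm e}
\newcommand\di{\,\mathrm d}
\newcommand\one{\mathbf 1}
\renewcommand\phi{\varphi}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

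\title[Perturbations of positive semigroups]{Perturbations of positive semigroups with order bounded orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the perturbation theorem of B\'atkai, Jacob, Voigt and Wintermayr
from AM-spaces to semigroups with order bounded orbits on arbitrary Banach
lattices, and to perturbations that need not be positive. We prove that the
hypothesis on the orbits is optimal, and that the original theorem
characterises AM-spaces in a large class of order continuous lattices. We also
find the exact resolvent decay that replaces the spectral condition on
$\rL^p$-spaces and on Bochner spaces.
\end{abstract}

\maketitle

\section{Introduction}

The standard theorems on unbounded perturbations of semigroup generators
require estimates for convolutions with the semigroup; see Engel and Nagel
\cite[Chapter III]{EN}. For positive semigroups one may hope to get by with a
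condition on a single resolvent. On AL-spaces this is achieved by a theorem of
Desch \cite{D} and Voigt \cite{Voi89}. Our starting point is its counterpart on
AM-spaces, due to B\'atkai, Jacob, Voigt and Wintermayr
\cite[Theorem 1.2]{BJVW}.

Throughout, $A$ generates a positive $C_0$-semigroup $T=(T(t))_{t\ge0}$ on a
real space $E$, with extrapolation space $E\mo$. For $B\in\cL(E,E\mo)$ we write
\[
G:=(A\mo+B)|_E,\qquad K_\la:=R(\la,A\mo)B\in\cL(E)\quad(\la>\spb(A)).
\]
Thus $G$ is the part of $A\mo+B$ in $E$. The order of $E\mo$ is recalled in
Section~\ref{prelim}.

\begin{theorem}[\cite{BJVW}]\label{old}
If $E$ is an AM-space, $B$ is positive, and $\spr(K_\la)<1$ for some
$\la>\spb(A)$, then $G$ generates a positive $C_0$-semigroup.
\end{theorem}

The closest later result is that of Barbieri and Engel \cite{BE}. They admit
any Banach lattice $E$, provided $B$ factors positively through an AM-space.
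Arora, Gl\"uck, Paunonen and Schwenninger \cite{AGPS} work on ordered Banach
spaces and obtain generation, with no spectral condition, when $B$ maps the
whole unit ball into an order interval. Budde \cite{Bud} treats bi-continuous
semigroups, and Preu{\ss}ler and Schwenninger \cite{PS} remove the smallness
condition from the Desch--Schappacher theorem on reflexive spaces. All these
results rest on the admissibility of $B$. For analytic semigroups, Arendt and
Rhandi \cite{AR} have a perturbation theorem valid on all Banach lattices.

Our main result requires only a one-sided bound for $B$ along individual
orbits, and its proof does not use admissibility.

\begin{theorem}\label{main}
Let $E$ be an ordered Banach space with normal and generating cone, and let
$B\in\cL(E,E\mo)$. Assume that there is $\omega\in\RR$ such that for each
$f\in E_+$ some $h\in\Emop$ satisfies
\begin{equation}\label{O}
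BT(t)f\le\eul^{\omega t}h\qquad(t\ge0).
\end{equation}
Then $A\mo+B$ generates a positive $C_0$-semigroup on $E\mo$ if and only if it
is resolvent positive. In this case $G$ generates a positive $C_0$-semigroup on
$E$, whose extrapolation space is again $E\mo$.
\end{theorem}

We say that $T$ has \emph{order bounded orbits} if $\{T(t)f:0\le t\le1\}$ is
order bounded for each $f\in E_+$. On Banach lattices this class was studied by
Gl\"uck and Kaplin \cite{GK}.

\begin{corollary}\label{cor}
Let $E$ be as in Theorem~\ref{main}.
\begin{enumerate}[(a)]
\item Let $U$ be an ordered Banach space, and let $C\in\cL(E,U)$ and
$B_0\in\cL(U,E\mo)$ be positive. If $B\le B_0C$ and $\{CT(t)f:0\le t\le1\}$ is
order bounded for each $f\in E_+$, then \eqref{O} holds.
\item If $T$ has order bounded orbits, $B$ is positive and $\spr(K_\la)<1$ for
some $\la>\spb(A)$, then $G$ generates a positive $C_0$-semigroup with order
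bounded orbits.
\end{enumerate}
\end{corollary}

Compact subsets of an AM-space are order bounded \cite[II.7.6]{Sch}. Hence
Theorem~\ref{old} and the factorisation theorem of \cite{BE} are special cases,
and in both $B$ now only has to be dominated from above, as long as $A\mo+B$ is
resolvent positive.

To discuss optimality, say that $A$ has the \emph{perturbation property} if $G$
is a generator for every positive $B$ with $\spr(K_\la)<1$ for some
$\la>\spb(A)$. Say that $E$ has it if all generators of positive
$C_0$-semigroups on $E$ do. Let $D$ be the generator of the left shift
$(L(t))_{t\ge0}$ on $\rC_0[0,1)$.

\begin{theorem}\label{conv}
Let $E$ be a Banach lattice. Then $T$ has order bounded orbits if and only if
$A\oplus D$ has the perturbation property on $E\times\rC_0[0,1)$.
\end{theorem}

So Corollary~\ref{cor}(b) covers the largest class of semigroups on Banach
lattices that contains the shift, is closed under finite direct sums, and has
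the perturbation property.

Next we ask on which spaces Theorem~\ref{old} holds as it stands. Below,
`isomorphic' always means lattice isomorphic. Consider the condition
\begin{enumerate}
\item[(P)] there is $c\ge1$ such that for every $m$ some $m$-dimensional
sublattice of $E$ is the range of a positive projection of norm at most $c$.
\end{enumerate}
It holds for every lattice with infinitely many atoms (use band projections)
and every rearrangement invariant function space (use conditional
expectations). It also holds for every lattice with no nontrivial lower
estimate.

\begin{theorem}\label{spaces}
A Banach lattice with order continuous norm satisfying \textup{(P)} has the
perturbation property if and only if it is isomorphic to an AM-space.
\end{theorem}

In particular, among the infinite-dimensional lattices defined by an
unconditional basis, only $c_0$ has the perturbation property. Order continuity
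cannot be omitted (Example~\ref{ex-infty}). We have not been able to decide
whether (P) can be omitted.

Finally, where the spectral condition is not enough, we ask how fast
$\|K_\la\|$ has to decay. A \emph{rate} is a decreasing function
$\kappa\colon[1,\infty)\to(0,\infty)$ that tends to $0$ and for which
$\la\kappa(\la)$ is increasing. It is \emph{sufficient} for a Banach lattice if
$G$ is a generator whenever $T$ is a positive semigroup on that lattice, $B$ is
positive, and $\|K_\la\|=O(\kappa(\la))$ as $\la\to\infty$.

\begin{theorem}\label{rates}
Let $F\ne\{0\}$ be a Banach lattice. Let $E=\rL^r(0,1;F)$ if $1\le r<\infty$,
and $E=\rC_0([0,1);F)$ if $r=\infty$.
\begin{enumerate}[(a)]
\item If $r=\infty$ and $F$ is isomorphic to an AM-space, every rate is
sufficient for $E$.
\item If $r<\infty$ and $F$ is isomorphic to an $\rL^r$-space, $\kappa$ is
sufficient for $E$ if and only if $\int_1^\infty\kappa(\la)\di\la/\la<\infty$.
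\item In all other cases, $\kappa$ is sufficient for $E$ if and only if
$\la\kappa(\la)$ is bounded.
\end{enumerate}
\end{theorem}

The `if' parts of (a) and (c) are known. The integral condition in (b) suffices
on every $\rL^r$-space (Proposition~\ref{dini}).

Section~\ref{prelim} collects the order theoretic tools, and
Theorem~\ref{main} is proved in Section~\ref{generation}.
Sections~\ref{necessity}, \ref{AM} and \ref{decay} contain the proofs of
Theorems~\ref{conv}, \ref{spaces} and \ref{rates}. Section~\ref{examples} gives
an application and two counterexamples.

\section{Extrapolation Spaces and Order Bounded Orbits}\label{prelim}

Let $E$ be an ordered Banach space with closed, normal and generating cone.
Then $R(\la,A)\ge0$ for $\la>\spb(A)$; see \cite[Section 3.11]{ABHN}. As in
\cite{BJVW}, the cone $\Emop$ is the closure of $E_+$ in $E\mo$. By continuity,
$R(\la,A\mo)$ maps $\Emop$ into $E_+$. Since $\la R(\la,A)f\to f$ for $f\in E$,
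this gives $\Emop\cap E=E_+$. We regard $A\mo+B$ as an operator in $E\mo$ with
domain $E$. It is \emph{resolvent positive} if its resolvent exists and is
positive for all large real $\la$.

Suppose that $B\ge0$ and $\spr(K_\la)<1$. For $\mu\ge\la$ we have
$K_\la-K_\mu=(\mu-\la)R(\mu,A)K_\la\ge0$. Hence $\spr(K_\mu)<1$, and
\begin{equation}\label{neumann}
R(\mu,A\mo+B)=\sum_{k=0}^\infty K_\mu^k\,R(\mu,A\mo)\ge0 .
\end{equation}
So $A\mo+B$ is resolvent positive; compare \cite[Theorem 3.2]{BJVW}.

The next lemma is a variant of the uniform order boundedness principle of
\cite{GK}. We write $\omega_0$ for the growth bound of $T$.

\begin{lemma}\label{global}
Let $C\in\cL(E,U)$ be as in Corollary~\ref{cor}\textup{(a)}, and let
$\omega>\max\{0,\omega_0\}$. For each $f\in E_+$ there is $u\in U_+$ with
$CT(t)f\le\eul^{\omega t}u$ for all $t\ge0$.
\end{lemma}

\begin{proof}
For $f\in E_+$ let $q(f)$ be the infimum of the norms of all upper bounds of
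$\{CT(t)f:0\le t\le1\}$. The function $q$ is finite, monotone and positively
homogeneous. It satisfies $q(f)\le c\|f\|$ for some $c$. Otherwise there would
be $f_n\ge0$ with $\|f_n\|\le2^{-n}$ and $q(f_n)\ge n$, and then
$q(\sum f_n)=\infty$. Choose upper bounds $u_k$ belonging to $T(k)f$ with
$\|u_k\|\le c\|T(k)f\|+1$, and put $u:=\sum_{k\ge0}\eul^{-\omega k}u_k$.
\end{proof}

For the rest of this section $E$ is a Banach lattice.

\begin{lemma}\label{maximal}
Suppose that $\|\sup_{t\in\Lambda}T(t)f\|\le c\|f\|$ for all $f\in E_+$ and all
finite sets $\Lambda\subseteq(0,1/2]$. Then $T$ has order bounded orbits.
\end{lemma}

\begin{proof}
By continuity we may allow $0\in\Lambda$. Let $0\ne f\in\dom(A)$. Choose
$\delta=1/(2n)$ so small that $g:=|f|+\int_0^\delta T(s)|Af|\di s$ has norm at
most $2\|f\|$. Since $|T(s)f|\le g$ for $s\le\delta$, we get
\[
|T(t)f|\le\sup_{0\le i<n}T(i\delta)g\qquad(0\le t\le1/2),
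\]
and the right hand side has norm at most $2c\|f\|$. Every $f\in E$ is the sum
of an absolutely convergent series in $\dom(A)$, so its orbit is order bounded
on $[0,1/2]$. Apply this to $f$ and to $T(1/2)f$.
\end{proof}

We write $\phi\otimes y$ for the operator $f\mapsto\langle f,\phi\rangle y$. We
say that $E$ satisfies a \emph{lower $q$-estimate} if
$(\sum\|y_i\|^q)^{1/q}\le C_q\|\sum y_i\|$ for all finite disjoint families.
The following facts are standard.

\begin{enumerate}[(F1)]
\item For $y_1,\dots,y_n\in E_+$ there are $\phi_i\in E'_+$ with
$\|\sum\phi_i\|\le1$ and $\sum\langle y_i,\phi_i\rangle=\|\sup y_i\|$. (Apply
the Hahn--Banach theorem to $(g_i)\mapsto\|(\sup g_i)^+\|$ on $E^n$.)
\item If $\|\sup y_i\|\le c\max\|y_i\|$ for all finite families in $E_+$, then
$f\mapsto\inf\{\max\|y_i\|:y_i\ge0,\ |f|\le\sup y_i\}$ is an equivalent
AM-norm. If $E$ is Dedekind complete, it suffices to check disjoint families.
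\item If $r<\infty$ and $\|\sum y_i\|$ is uniformly equivalent to
$(\sum\|y_i\|^r)^{1/r}$ on finite disjoint families, then $E$ is isomorphic to
an $\rL^r$-space \cite[Section 1.b]{LT}.
\item If $E$ satisfies no lower $q$-estimate with $q<\infty$, then for every
$m$ there are $m$ disjoint positive unit vectors whose sum has norm at most $2$
\cite[Theorem 1.f.12]{LT}.
\end{enumerate}

\section{Perturbations that are Bounded Above along Orbits}\label{generation}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $H:=A\mo+B$. Generators of positive semigroups are resolvent positive, so
only the converse needs proof. We may enlarge $\omega$ and then replace $A$ by
$A-\omega$. Thus we assume that $T$ is exponentially stable, that \eqref{O}
holds with $\omega=0$, and that $R(\la,H)$ exists and is positive for all
$\la\ge0$.

The operator $R(\la,H)$ is an isomorphism of $E\mo$ onto $E$. It maps $\Emop$
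into $E_+$, and its restriction to $E$ is $R(\la,G)$. As $E$ is dense in
$E\mo$, the domain $\dom(G)=R(\la,H)E$ is dense in $E$.

Fix $\la>0$ and put $P:=\la R(\la,A)$ and $Q:=\la R(\la,G)$. The resolvent
identity gives $Q-P=R(\la,H)BP$. Therefore
\begin{equation}\label{tele}
Q^n-P^n=\sum_{j=0}^{n-1}Q^j(Q-P)P^{n-1-j}
=\sum_{j=0}^{n-1}Q^jR(\la,H)BP^{n-j}.
\end{equation}
Let $f\in E_+$, choose $h$ as in \eqref{O}, and put $z:=R(0,H)h\in E_+$. For
$k\ge1$, the vector $P^kf$ is the mean of $T(t)f$ with respect to the
probability density $\la^kt^{k-1}\eul^{-\la t}/(k-1)!$. Hence $BP^kf\le h$.
Moreover $R(\la,H)h=(I-Q)z$. So \eqref{tele} yields
\[
0\le Q^nf\le P^nf+\sum_{j=0}^{n-1}Q^j(I-Q)z=P^nf+z-Q^nz\le P^nf+z .
\]
The vector $z$ depends on neither $\la$ nor $n$. The cone is normal and
generating, so the uniform boundedness principle gives
$\sup_{\la,n}\|(\la R(\la,G))^n\|<\infty$. By the Hille--Yosida theorem, $G$
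generates a $C_0$-semigroup $S$. The Post--Widder formula shows that
\begin{equation}\label{domination}
0\le S(t)f\le T(t)f+z\qquad(t\ge0).
\end{equation}

Finally, $\|R(0,H)\,\cdot\,\|$ is an equivalent norm on $E\mo$, and
$H\in\cL(E,E\mo)$ extends $G$. So the extrapolated semigroup of $S$ acts on
$E\mo$ and has generator $H$. It is positive because $E_+$ is dense in $\Emop$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For (a) take $h:=B_0u$, with $u$ from Lemma~\ref{global}. For (b) apply (a)
with $C=I$, and then use \eqref{neumann}, Theorem~\ref{main} and
\eqref{domination}.
\end{proof}

\section{Necessity of Order Bounded Orbits}\label{necessity}

From now on $E$ is a Banach lattice. For a bounded operator $B\in\cL(E)$ we
denote the first Dyson--Phillips term by
\[
V_B(t)f:=\int_0^tT(t-s)BT(s)f\di s .
\]
Our positive counterexamples all come from the following observation.

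\begin{lemma}\label{nongen}
Let $B_n\in\cL(E)$ be positive, with
$\sup_n\sup_{t\le1}\|V_{B_n}(t)\|=\infty$. Let $B\in\cL(E,E\mo)$ satisfy
$B\ge B_n$ for all $n$, and $\spr(K_\la)<1$ for some $\la>\spb(A)$. Then $G$ is
not a generator. If $\sum_n\|R(\la,A)B_n\|<1$, one may take $B=\sum_nB_n$.
\end{lemma}

\begin{proof}
By \eqref{neumann}, $R(\mu,G)\ge R(\mu,A+B_n)\ge0$ for $\mu\ge\la$. If $G$
generated a semigroup $S$, the Post--Widder formula would show that $S$
dominates the semigroup generated by $A+B_n$. All Dyson--Phillips terms of the
latter are positive, so $S(t)\ge V_{B_n}(t)\ge0$. This contradicts the local
boundedness of $S$. Under the last assumption, $\sum_nB_n$ converges in
$\cL(E,E\mo)$ and $\|K_\la\|<1$.
\end{proof}

\begin{lemma}\label{coupling}
Let $\tau=3/4$, $f\in E_+$, $t_1,\dots,t_n\in(0,1/2]$ and
$\gamma<\|\sup_iT(t_i)f\|$. There are $\phi_i\in E'_+$ with
$\|\sum\phi_i\|\le1$, and functions $0\le\rho_i\in\rC_{\rm c}(0,1)$ of integral
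$1$, such that
\begin{equation}\label{eq-coupling}
\sum_i\int_0^\tau\rho_i(\tau-s)\langle T(s)f,\phi_i\rangle\di s>\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Take the $\phi_i$ from (F1) for $y_i=T(t_i)f$, and let $\rho_i$ be supported
sufficiently close to $\tau-t_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}]
If $T$ has order bounded orbits, then so does $T\oplus L$, and
Corollary~\ref{cor}(b) applies.

Suppose that it does not. By Lemma~\ref{maximal}, for each $n$ we can apply
Lemma~\ref{coupling} with $\gamma=4^n$ and a unit vector $f$. Put
$C_n:=\sum_i\phi_i\otimes\rho_i\in\cL(E,\rC_0[0,1))$. For $\la\ge0$ and
$g\in E$,
\[
|R(\la,D)C_ng|(x)\le\int_x^1|C_ng|(y)\di y
\le\sum_i\langle|g|,\phi_i\rangle\le\|g\| .
\]
Define $B_n(g,u):=(0,2^{-n-1}C_ng)$ on $E\times\rC_0[0,1)$. Then
$\sum_{n\ge1}\|R(\la,A\oplus D)B_n\|\le1/2$ for $\la>\max\{0,\spb(A)\}$. The
second component of $V_{B_n}(\tau)(f,0)$, evaluated at $x=0$, is $2^{-n-1}$
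times the left hand side of \eqref{eq-coupling}. So
$\|V_{B_n}(\tau)\|\ge2^{n-1}$, and Lemma~\ref{nongen} applies.
\end{proof}

\section{A Characterisation of AM-Spaces}\label{AM}

In this section $E$ has order continuous norm, so every band is a projection
band. We build finite rank examples on disjoint bands and run them on widely
separated time scales.

\begin{definition}
A band $F\subseteq E$ is \emph{$(M,\gamma)$-critical} if there are
$A_F,B_F\in\cL(F)$ with the following properties. The semigroup
$(\eul^{tA_F})_{t\ge0}$ is positive, exponentially stable and bounded by $M$.
The operator $B_F$ is positive, and $\|A_F^{-1}B_F\|\le1$. For some $\tau>0$,
\[
\Bigl\|\int_0^\tau\eul^{(\tau-s)A_F}B_F\eul^{sA_F}\di s\Bigr\|\ge\gamma .
\]
\end{definition}

\begin{proposition}\label{glue}
Suppose that, for some $M$, there are pairwise disjoint $(M,4^n)$-critical
bands $F_n$, $n\ge1$. Then $E$ does not have the perturbation property.
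\end{proposition}

\begin{proof}
Let $A_n,B_n,\tau_n$ be the data belonging to $F_n$, and let $P_n$ be the band
projection. By order continuity, $P_0:=I-\sum_{n\ge1}P_n$ exists as a strong
limit. Put $\sigma_0:=1$. Choose inductively first $r_n\ge\tau_n$ and then
$\sigma_n\in(0,\sigma_{n-1}/2)$ such that
\[
\|\eul^{tr_nA_n}\|\le2^{-n}\quad(t\ge\sigma_{n-1}),\qquad
\|\eul^{tr_nA_n}-I\|\le2^{-n}\quad(t\le\sigma_n).
\]
Define $T(t):=P_0+\sum_n\eul^{tr_nA_n}P_n$. For $\sigma_n\le t\le\sigma_{n-1}$,
this operator differs from $\sum_{k<n}P_k+\eul^{tr_nA_n}P_n$ by at most $1$ in
norm. For $t\ge1$ it differs from $P_0$ by at most $1$. Hence $T$ is a positive
semigroup bounded by $M+2$. It is strongly continuous on the dense span of
$P_0E,F_1,F_2,\dots$, and so on $E$. Its generator $A$ acts as $r_nA_n$ on
$F_n$.

Put $\widetilde B_n:=2^{-n-1}r_nB_nP_n$. From $0\le R(1/r_n,A_n)\le-A_n^{-1}$
we get $\|R(1,A)\widetilde B_n\|\le2^{-n-1}$. A change of variable gives
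$\|V_{\widetilde B_n}(\tau_n/r_n)\|\ge2^{n-1}$. Now apply Lemma~\ref{nongen}.
\end{proof}

An \emph{$(m,c)$-system} consists of disjoint positive unit vectors
$x_1,\dots,x_m$ and positive functionals $\phi_1,\dots,\phi_m$ with
$\langle x_i,\phi_j\rangle=\delta_{ij}$ and
$\|\sum\phi_i\otimes x_i\|\le c$. Condition (P) says that, for some $c$, such
systems exist for all $m$. A subfamily of a system is again a system with the
same $c$.

\begin{lemma}\label{cotype}
Let $E$ satisfy a lower $q$-estimate, $q<\infty$. For all $c,\gamma\ge1$ there
is $m$ such that the band generated by any $(m,c)$-system is
$(2c,\gamma)$-critical.
\end{lemma}

\begin{proof}
Let $n\ge2$, $w:=2^n$ and $\ell:=4w^2-1$. We use Ramsey's theorem in the manner
of Brunel and Sucheston \cite{BS} and Tzafriri \cite{Tza}. If $m$ is large in
terms of $\ell$, there is a subfamily $x_1,\dots,x_\ell$ such that
\begin{equation}\label{spread}
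\Bigl\|\sum_{i=1}^ka_ix_{l_i}\Bigr\|\le2\Bigl\|\sum_{i=1}^ka_ix_{l_i'}\Bigr\|
\end{equation}
for all $a_i\ge0$ and all increasing tuples $(l_i)$, $(l_i')$. To see this,
colour each $k$-tuple, $k\le\ell$, by the approximate values of its norm on a
fine net in the simplex $\{a\ge0:\sum a_i=1\}$.

We identify $\sum a_lx_l$ with the sequence $a$, and set $a_l=0$ for $l>\ell$.
The blocks $J_s:=[2^s,2^{s+1})$, $0\le s\le2n+1$, partition $\{1,\dots,\ell\}$.
Put $v_l:=2^{-s}$ for $l\in J_s$. On the band in question define
\[
N:=\sum_{l<\ell}\phi_{l+1}\otimes x_l,\qquad A_F:=N-I,\qquad
B:=\sum_{l\le\ell}v_l\,\phi_l\otimes x_l .
\]
The operator $N$ is nilpotent, and $\|N^j\|\le2c$ by \eqref{spread}. So
$\eul^{tA_F}$ is positive, exponentially stable and bounded by $2c$.

We first bound $-A_F^{-1}B=\sum_jN^jB$. Let $f\ge0$ and
$a_l:=\langle f,\phi_l\rangle$, so that $\|a\|\le c\|f\|$. Let $\Pi$ be the
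operator that averages over each $J_s$, and put
$(W_da)_j:=2^{-d}\sum_{0\le i<2^d}a_{2^dj+i}$. For $j\in J_s$, the number
$(\Pi W_da)_j$ is the mean of $a$ over $J_{s+d}$. Therefore
\[
(-A_F^{-1}Bf)_j=\sum_{l\ge j}v_la_l\le\sum_{d\ge0}(\Pi W_da)_j .
\]
Split $a$ into its residue classes modulo $2^d$. Then \eqref{spread},
H\"older's inequality and the lower estimate give
$\|W_da\|\le2C_q2^{-d/q}\|a\|$. Next, $\Pi$ is the mean over $\theta\in[0,1)$
of the permutations that rotate each $J_s$ cyclically by
$\lfloor2^s\theta\rfloor$. Each of them is increasing on the indices that wrap
around, and also on the remaining indices. So $\|\Pi\|\le4$ by \eqref{spread}.
Altogether
\[
\|A_F^{-1}B\|\le\beta:=8cC_q/(1-2^{-1/q}),
\]
and $\beta$ does not depend on $n$.

Now let $\tau:=w^2$ and $p_\nu:=\eul^{-\tau}\tau^\nu/\nu!$. Expanding the
exponentials gives $V_B(\tau)=\sum_{i,k\ge0}p_{i+k+1}N^iBN^k$, that is,
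\[
(V_B(\tau)a)_j=\sum_{\nu\ge1}p_\nu\,(v_j+\dots+v_{j+\nu-1})\,a_{j+\nu-1}.
\]
Take $a:=\one_{[\tau-2w,\tau+3w)}$. By \eqref{spread},
$\|a\|\le10\|\one_{[1,w]}\|$. If $j\le w$ and $|\nu-\tau|<2w$, then
$a_{j+\nu-1}=1$, and $[j,j+\nu-1]$ contains the $n-1$ blocks
$J_n,\dots,J_{2n-2}$. By Chebyshev's inequality these $\nu$ carry Poisson mass
at least $3/4$. Thus $V_B(\tau)a\ge\frac34(n-1)\one_{[1,w]}$, and
$\|V_B(\tau)\|\ge3(n-1)/40$. Take $n$ large and $B_F:=B/\beta$.
\end{proof}

A finite family of disjoint positive unit vectors will be called \emph{flat} if
its sum has norm at most $2$, and \emph{$\gamma$-large} if its sum has norm
greater than $\gamma$.

\begin{lemma}\label{flat}
Let $y_1,\dots,y_n$ be $8\eul\gamma$-large, and let $z_1,\dots,z_n$ be flat and
disjoint from the $y_k$. There is $m$ such that, for every flat family
$x_0,\dots,x_{m-1}$ disjoint from both, the band generated by the three
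families is $(5,\gamma)$-critical.
\end{lemma}

\begin{proof}
Let $\zeta_k$ be a positive norming functional for $z_k$ that vanishes on the
disjoint complement of $z_k$. Choose $\xi_j$ in the same way for $x_j$. Let
$P_k$ be the projection onto the band generated by $y_k+z_k$. On
$F':=\sum_kP_kE$ put $A':=\sum_k2^k(\zeta_k\otimes y_k-P_k)$. This operator
generates
\[
T'(t)=\sum_k\eul^{-2^kt}\bigl(P_k+2^kt\,\zeta_k\otimes y_k\bigr).
\]
Since $\sum_k2^kt\eul^{-2^kt}\le2$, we have $\|T'(t)\|\le3$. The vector
$f:=\frac12\sum z_k$ satisfies $\|f\|\le1$ and
$T'(2^{-k})f\ge y_k/(2\eul)$. Hence $\|\sup_kT'(2^{-k})f\|>4\gamma$. Let
$\tau,\phi_i,\rho_i$ be given by Lemma~\ref{coupling} for $T'$, with $4\gamma$
in place of $\gamma$. Extend the $\phi_i$ and the $\rho_i$ by zero.

On the band $F''$ generated by the $x_j$ put
$N:=\sum_{j<m-1}\xi_{j+1}\otimes x_j$ and $A'':=m(N-I)$. Flatness gives
$\|N^l\|\le2$, so $A_F:=A'\oplus A''$ generates a positive, exponentially
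stable semigroup bounded by $5$. Define
\[
B:=\sum_i\phi_i\otimes\sum_j\rho_i(j/m)x_j .
\]
For large $m$ we have $\frac1m\sum_j\rho_i(j/m)\le2$ for all $i$. Then
\[
|A_F^{-1}Bg|=\Bigl|\frac1m\sum_lN^lBg\Bigr|\le2\|g\|\sum_jx_j,
\]
so that $\|A_F^{-1}B\|\le4$. Furthermore
\[
\langle V_B(\tau)f,\xi_0\rangle=\sum_i\int_0^\tau\langle T'(s)f,\phi_i\rangle
\sum_{j\ge0}\eul^{-m(\tau-s)}\frac{(m(\tau-s))^j}{j!}\rho_i(j/m)\di s .
\]
This expression depends on the third family only through $m$. By the law of
large numbers the inner sum tends boundedly to $\rho_i(\tau-s)$ as
$m\to\infty$. So the expression exceeds $4\gamma$ for large $m$. Take
$B_F:=B/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spaces}]
The `if' part is Theorem~\ref{old}. Suppose that $E$ is not isomorphic to an
AM-space. We construct the bands required in Proposition~\ref{glue}.

\emph{Case 1: $E$ satisfies a lower $q$-estimate for some $q<\infty$.}
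Let $c$ be the constant in (P), and put
$c_n:=c\prod_{k=1}^n(1-2^{-k})^{-1}\le4c$. Let $m_n$ be given by
Lemma~\ref{cotype} for the constants $4c$ and $4^n$. Start with $H_0:=E$, and
suppose that the band $H_{n-1}$ contains $(m,c_{n-1})$-systems for all $m$.
Split one such system into $2^n$ systems of length $m_n$. Let
$Q_1,\dots,Q_{2^n}$ be the projections onto the bands they generate. These
bands are $(8c,4^n)$-critical.

Consider any $(m,c_{n-1})$-system $(x_i,\phi_i)$ in $H_{n-1}$. Since
$\sum_j\langle Q_jx_i,\phi_i\rangle\le1$ for each $i$, there is a $j$ such that
$\langle Q_jx_i,\phi_i\rangle\le2^{-n}$ for at least $2^{-n}m$ indices $i$. For
these indices the pairs $((I-Q_j)x_i,\phi_i)$ form, after normalisation, a
system with constant $c_n$. One $j$ serves for infinitely many $m$. With this
$j$ put $F_n:=Q_jE$ and $H_n:=(I-Q_j)H_{n-1}$, and continue.

\emph{Case 2: $E$ satisfies no such estimate.}
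Call a band \emph{rich} if it is not isomorphic to an AM-space and satisfies no
lower $q$-estimate with $q<\infty$. By (F2) and (F4), a rich band $H$ contains
$\gamma$-large families for all $\gamma$, and flat families of all lengths. We
claim that a family of either prescribed kind can be chosen so that its
disjoint complement in $H$ is still rich.

Indeed, $H$ contains three mutually disjoint families of the prescribed kind.
For flat families, split one of triple length. For large families, split a
$3(\gamma+1)$-large one by twice removing a minimal $\gamma$-large initial
segment. Any two of the three disjoint complements add up to $H$. Hence at most
one of them is isomorphic to an AM-space, and at most one satisfies a lower
estimate. This proves the claim.

Applying the claim three times, we find the three families of Lemma~\ref{flat}
in such a way that a rich band remains. Repeating this with $\gamma=4^n$ gives
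disjoint $(5,4^n)$-critical bands.
\end{proof}

\section{Decay Conditions for the Resolvent}\label{decay}

The estimate \eqref{weis} below is a discrete form of the convolution
inequality of Weis \cite{Weis}.

\begin{proposition}\label{dini}
Let $E$ be an $\rL^p$-space, $1\le p<\infty$, and let $B$ be positive. If
$\int_{\la_0}^\infty\|K_\la\|\di\la/\la<\infty$ for some
$\la_0>\max\{0,\spb(A)\}$, then $G$ generates a positive $C_0$-semigroup.
\end{proposition}

\begin{proof}
Put $M:=\sup_{t\le1}\|T(t)\|$ and $k(t)f:=\int_0^tT\mo(s)Bf\di s\in E$. For
small $t$, the Laplace representation of $K_{1/t}$ gives
$0\le k(t)\le\eul K_{1/t}$. We claim that for $\delta\le1$ and
$u\in\rC([\delta,2\delta];E)$,
\begin{equation}\label{dyadic}
x:=\int_\delta^{2\delta}T\mo(s)Bu(s)\di s\in E,\qquad
\|x\|\le M\|k(2\delta)\|\,\|u\|_\infty .
\end{equation}
By uniform approximation it suffices to treat step functions with value $u_i$
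on $[\delta+i\eta,\delta+(i+1)\eta)$, where $\eta=\delta/m$ and $0\le i<m$. Put
$u_i:=0$ for all other $i$. The positive operators $P_j:=T(j\eta)k(\eta)$,
$0\le j<2m$, add up to $k(2\delta)$. For $0\le l<m$ let
$x_l:=\sum_jP_ju_{j-l}$. Then $x=T((m-l)\eta)x_l$.

Let $g:=(\sum_i|u_i|^p)^{1/p}$. Since
$g=\sup\{\sum\alpha_iu_i:\|\alpha\|_{p'}\le1\}$, positivity gives
$(\sum_i|P_ju_i|^p)^{1/p}\le P_jg$. Minkowski's inequality now yields
\begin{equation}\label{weis}
\Bigl(\sum_l|x_l|^p\Bigr)^{1/p}\le\sum_jP_jg=k(2\delta)g .
\end{equation}
Hence
$m\|x\|^p\le M^p\sum_l\|x_l\|^p\le M^p\|k(2\delta)\|^p\,m\|u\|_\infty^p$, which
proves \eqref{dyadic}.

Let $\tau$ be small and $u\in\rC([0,\tau];E)$. Sum \eqref{dyadic} over the
dyadic pieces of $(0,\tau]$, and use that $\|K_\la\|$ is decreasing. We find
that $\int_0^\tau T\mo(s)Bu(s)\di s$ lies in $E$, with norm at most
\[
\eul M\sum_{j\ge0}\|K_{2^j/\tau}\|\,\|u\|_\infty
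\le\frac{\eul M}{\ln2}\int_{1/(2\tau)}^\infty\|K_\la\|\frac{\di\la}{\la}\,
\|u\|_\infty .
\]
For small $\tau$ the factor of $\|u\|_\infty$ is less than $1$. This is the
hypothesis of the Desch--Schappacher theorem \cite[Corollary III.3.3]{EN}, so
$G$ is a generator. Since $\|K_\la\|\to0$, positivity follows from
\eqref{neumann}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rates}]
Part (a) follows from Theorem~\ref{old}, and sufficiency in (b) from
Proposition~\ref{dini}. If $\la\|K_\la\|$ is bounded, then $B$ maps into the
extrapolated Favard class, and $G$ is a generator by
\cite[Proposition II.5.12 and Corollary III.3.6]{EN}. This gives sufficiency in
(c). For the two converses we take the left shift on $E$, again denoted by $L$,
with generator $D$.

\emph{Necessity in} (b). We adapt the Hardy potential used by Arendt
\cite[Section 3]{Are}. Assume that $\int_1^\infty\kappa(\la)\di\la/\la=\infty$.
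Then $v(y):=\kappa(1/y)/y$ is not integrable at $0$. Let $B_n$ be
multiplication by $v_n:=v\one_{(1/n,1)}$, so that
\[
R(\la,D)B_nf(x)=\int_x^1\eul^{-\la(y-x)}v_n(y)f(y)\di y .
\]
Let $\la\ge1$. For $y\le1/\la$ we have $v(y)\le\kappa(\la)/y$, and for
$y\ge1/\la$ we have $v(y)\le\la\kappa(\la)$. Hardy's inequality
$\|\int_{\cdot}^1g(y)\di y/y\|_r\le r\|g\|_r$ and Young's inequality give
$\|R(\la,D)B_n\|\le(r+1)\kappa(\la)$.

For $m>n$ we have $(B_m-B_n)f=B_m(\one_{(0,1/n)}f)$. Therefore $B_n$ converges
strongly in $\cL(E,E\mo)$ to an operator $B\ge B_n$ with
$\|K_\la\|\le(r+1)\kappa(\la)$. On the other hand,
\[
V_{B_n}(1/2)f(x)=f(x+1/2)\int_x^{x+1/2}v_n(y)\di y\qquad(0<x<1/2).
\]
So $\|V_{B_n}(1/2)\|\ge\int_{1/n}^{1/2}v\to\infty$, and Lemma~\ref{nongen}
applies.

\emph{Necessity in} (c). Assume that $\la\kappa(\la)\to\infty$. Consider the
inequalities
\begin{equation}\label{two}
\bigl\|(\|y_i\|)_i\bigr\|_{\ell^r}\le c\Bigl\|\sum y_i\Bigr\|,\qquad
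\bigl\|(\|\phi_i\|)_i\bigr\|_{\ell^{r'}}\le c\Bigl\|\sum\phi_i\Bigr\|
\end{equation}
for finite families in $F_+$ and in $F'_+$, respectively. By (F1), the second
implies $\|\sup y_i\|\le c\|(\|y_i\|)_i\|_{\ell^r}$. If both held, (F2) or (F3)
would put us in case (a) or (b). So one of them fails for every $c$.

Fix $\gamma>0$, and unit vectors $y\in F_+$, $\phi\in F'_+$ with
$\langle y,\phi\rangle=1$. If the first inequality fails, choose
$y_1,\dots,y_m$ with $\|\sum y_i\|=1$ and $\|(\|y_i\|)_i\|_{\ell^r}>\gamma$,
and put $P_i:=\phi\otimes y_i$. Otherwise choose $\phi_1,\dots,\phi_m$ with
$\|\sum\phi_i\|=1$, together with $z_i\in F_+$ such that
$\|(\|z_i\|)_i\|_{\ell^r}=1$ and $\sum\langle z_i,\phi_i\rangle>\gamma$, and
put $P_i:=\phi_i\otimes y$. In both cases $P_i\ge0$ and $\|\sum P_i\|=1$.

Choose $\eta>0$ so small that $(m+1)\eta\le1/4$ and that $\la\kappa(\la)\ge m$
for $\la\ge1/(m\eta)$. Let the $P_i$ act pointwise on $E$, and define
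\[
C_\gamma:=\sum_{i=1}^mP_iL(i\eta)\in\cL(E).
\]
This operator commutes with $L$. From $L(s)R(\la,D)\le\eul^{\la s}R(\la,D)$ we
get $\|R(\la,D)C_\gamma\|\le\eul/\la$ for $\la\le1/(m\eta)$. For all $\la>0$ we
have $\|R(\la,D)C_\gamma\|\le m/\la$. Hence
\[
\|R(\la,D)C_\gamma\|\le c_0\kappa(\la)\quad(\la\ge1),\qquad
c_0:=\max\{1,\eul/\kappa(1)\}.
\]

Let $u\ge0$ be continuous on $\RR$, supported in $[0,\eta]$, with $\|u\|_r=1$.
In the first case take $f:=u(\cdot-\frac34)y$. Then
$L(\frac12)C_\gamma f=\sum_iu(\cdot-\frac14+i\eta)y_i$ is a sum of disjointly
supported functions. In the second case take
$f:=\sum_ju(\cdot-\frac12-j\eta)z_j$. Then
$L(\frac12)C_\gamma f\ge\sum_i\langle z_i,\phi_i\rangle uy$. In both cases
$\|f\|=1$ and $\|L(\frac12)C_\gamma f\|>\gamma$. Since
$V_{C_\gamma}(\frac12)=\frac12L(\frac12)C_\gamma$, Lemma~\ref{nongen} applies
to $B_n:=\varepsilon2^{-n}C_{4^n}$, where $\varepsilon c_0\kappa(1)<1$. The sum
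$B=\sum_{n\ge1}B_n$ satisfies $\|K_\la\|\le\varepsilon c_0\kappa(\la)$.
\end{proof}

\section{Examples}\label{examples}

We first add diffusion to the transport equation of \cite[Example 5.1]{BJVW}.

\begin{example}
Let $1<p<\infty$ and $h\in\rL^1(0,1)_+$. On $E:=\rL^p(\RR^d;\rC_0[0,1))$
consider
\[
\partial_tu(t,x,a)=\Delta_xu+\partial_au+h(a)\int_0^1u(t,x,b)\di b,\qquad
u(t,x,1)=0 .
\]
The unperturbed semigroup $T(t)=\eul^{t\Delta}\otimes L(t)$ is nilpotent, hence
not analytic. Put $g(x):=\|f(x,\cdot)\|_\infty$ and
$g^*:=\sup_{t>0}\eul^{t\Delta}g$. Then $|T(t)f|(x,a)\le g^*(x)$, and
$\|g^*\|_p\le c_p\|f\|$ by the maximal theorem for the heat semigroup
\cite{Ste}. By Lemma~\ref{maximal}, $T$ has order bounded orbits.

For $h\in\rC_{\rm c}(0,1)$ let $B_hf(x,a):=h(a)\int_0^1f(x,b)\di b$. The same
pointwise bound gives
\[
\|R(\la,A)B_h\|\le c_p\sup_a\int_0^{1-a}\eul^{-\la s}|h(a+s)|\di s
\le c_p\min\{\|h\|_1,\|h\|_\infty/\la\}\qquad(\la>0).
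\]
So $h\mapsto B_h$ extends to a positive continuous map from $\rL^1(0,1)$ to
$\cL(E,E\mo)$, and $\|K_\la\|\to0$ for each $h$. By Corollary~\ref{cor}(b), the
equation is governed by a positive $C_0$-semigroup.

For $h\ne0$, the operator $B_h$ does not factor positively through an AM-space.
Such a factorisation would give
$\|\sup_iK_\la f_i\|\le c\max_i\|f_i\|$. For $n$ distant translates of a
suitable $f\ge0$, however, the left hand side is of order $n^{1/p}$.
\end{example}

The next example shows that \eqref{O} cannot be dropped from
Theorem~\ref{main}, even on $c_0$.

\begin{example}
On $E:=c_0(\NN;\RR^2)$, with the supremum norm, let $A$ and $K$ be the direct
sums of the matrices
\[
A_n:=n\begin{pmatrix}-1-n&n\\1&-1\end{pmatrix},\qquad
\begin{pmatrix}0&0\\-1&0\end{pmatrix},
\]
respectively. Then $A$ generates a positive contraction semigroup, and
$0\in\rho(A)$. Put $B:=-A\mo K$, so that $K_0=K$ and $K^2=0$. The operator
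$A\mo+B=A\mo(I-K)$ is invertible, and hence similar to its part $G$. This part
is the direct sum of
\[
G_n=n\begin{pmatrix}-1&n\\0&-1\end{pmatrix},\qquad\text{with}\quad
R(\la,G_n)=\begin{pmatrix}(\la+n)^{-1}&n^2(\la+n)^{-2}\\0&(\la+n)^{-1}\end{pmatrix}.
\]
Thus $A\mo+B$ is resolvent positive. But $\|\eul^{G_n/n}\|\ge n/\eul$, so $G$
is not a generator.
\end{example}

We close by showing that Theorem~\ref{spaces} needs order continuity. The
argument is in the spirit of Lotz \cite{Lotz}.

\begin{example}\label{ex-infty}
Let $E$ be the $\ell^\infty$-sum of the spaces $\ell^1_n$, $n\in\NN$. It
satisfies (P) and is not isomorphic to an AM-space. We show that every
generator $A$ of a positive $C_0$-semigroup on $E$ is bounded. Then $E\mo=E$,
and $E$ has the perturbation property.

Let $e_i$ be the coordinate vectors and $J_\la:=\la R(\la,A)$. We claim that,
for all large $\la$, we have $(J_\la e_i)_i\ge3/4$ for every $i$. Otherwise
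there are $\la_k\to\infty$ and indices $i_k$ violating this. As $J_\la\to I$
strongly, we may assume that the $i_k$ belong to different summands. These
coordinates then define an isometry $\iota\colon\ell^\infty\to E$. The
functionals $\mu_k(a):=((J_{\la_k}-I)\iota a)_{i_k}$ tend to zero pointwise on
$\ell^\infty$. Phillips' lemma \cite[Chapter VII]{Die} gives
$\sum_j|\mu_k(\one_{\{j\}})|\to0$. This contradicts
$\mu_k(\one_{\{k\}})<-1/4$.

It follows that $N:=J_\la-\frac34I$ is positive for large $\la$. Hence
$\spr(N)\in\sigma(N)$, and so $\frac34+\spr(N)\le\spr(J_\la)$. For large $\la$
we have $\spr(J_\la)<\frac32$, which gives $\spr(N)<\frac34$. Therefore $J_\la$
is invertible, and $A$ is bounded.
\end{example}

\end{document}
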